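\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{cite}

\newcommand{\Char}{\operatorname{Char}}
\newcommand{\op}{\operatorname{Op}}
\DeclareMathOperator{\WF}{WF}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\nm}[2]{\Vert #1\Vert _{#2}}
\newcommand{\sets}[2]{\{ \, #1\, ;\, #2\, \} }
\newcommand{\eabs}[1]{\langle #1\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\fy}{\varphi}
\newcommand{\cdo}{\, \cdot \, }

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Micro-local analysis without symbolic calculus]
{Micro-local analysis with Fourier Lebesgue spaces, without symbolic
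calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\omega$ be a polynomially moderate weight, $q\in [1,\infty ]$,
$\rho >0$ and $a\in S^{(\omega _0)}_{\rho ,0}$. We give a short and
self-contained proof of the theorem of Pilipovi\'c, Teofanov and Toft
that
\begin{multline}\tag*{(*)}
\WF _{\mathscr FL^q_{(\omega /\omega _0)}}(\op (a)f)\subseteq
\WF _{\mathscr FL^q_{(\omega )}}(f)
\\
\subseteq \WF _{\mathscr FL^q_{(\omega /\omega _0)}}(\op (a)f)\cup
\Char _{(\omega _0)}(a)
\end{multline}
for every $f\in \mathscr S'$. Both inclusions come from one identity
for localized Fourier transforms, obtained by dividing by a symbol and
integrating by parts. No operators are composed, and neither a
parametrix nor a kernel estimate is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec0}

In this paper we give an elementary proof of the main theorem in
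\cite{PTT}, that is, of (*) in the abstract. The theorem says that a
pseudo-differential operator creates no singularities of Fourier
Lebesgue type, and that it removes none outside its characteristic
set. We keep all hypotheses as they are in \cite{PTT}. Thus $\rho$ is
any positive number, the values $q=1$ and $q=\infty$ are allowed, the
weights need not be powers of $\eabs \xi =(1+|\xi |^2)^{1/2}$, and
there is no support condition on $f$ or on the operator.

The proof rests on the following identity. Let $a_1$ and $a_2$ be
symbols with weights $\omega _1$ and $\omega _2$, and let $\fy$ be a
cutoff function. Consider frequencies $\xi$ for which $|a_1|/\omega
_1$ is uniformly bounded from below on the support of $\fy$. Then, for
each $N$,
\begin{equation}\label{introid}
\frac {\mathscr F(\fy \op (a_2)f)(\xi )}{\omega _2(\xi )}
=\frac {\mathscr F(\psi _\xi \op (a_1)f)(\xi )}{\omega _1(\xi )}
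+O(\eabs \xi ^{-N}),
\end{equation}
where the new cutoff $\psi _\xi$ depends on $\xi$, but stays in a
bounded set of test functions. Such a dependence does no harm in an
$L^q$ estimate over a cone. The choice $a_1=1$ then gives the first
inclusion in (*), and the choice $a_2=1$ gives the second.

\medspace

Pilipovi\'c, Teofanov and Toft prove the two inclusions one after the
other. For the first, they show that the kernel of $\op (a)$ is
smooth and rapidly decreasing away from the diagonal, and they
estimate over cones the action of cutoffs and of $\op (a)$ on $\mathscr
E'$. For the second, they construct approximate micro-local inverses of
$\op (a)$ by means of the Weyl--H\"ormander calculus \cite[Section
18.5]{Ho1}, and examine the three terms which result. Coriasco,
Johansson and Toft \cite{CJT} extend the theorem to Fourier images of
Banach function spaces, again with the composition theorem and a
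parametrix. Inhomogeneous and quasi-homogeneous variants are due to
Garello and Morando \cite{GM1,GM2}. All earlier proofs of (*) that we
know of depend on the symbolic calculus.

Of these ingredients we keep only the estimate for cutoffs, which is
proved in Lemma \ref{cutofflemma}. The others are replaced by one
first order step, in which an amplitude is divided by $a_1$ and the
remainder is integrated by parts once. Repeating this step finitely
many times gives \eqref{introid}. No theorem on pseudo-differential
operators is quoted in the argument.

The closest earlier argument is H\"ormander's proof of \cite[Theorem
8.3.1]{Ho1}, for differential operators and the $C^\infty$ wave-front
set (see also \cite[Section 2]{HOP}). The idea of a cutoff which depends
on the frequency, and approximately solves the transposed equation,
comes from there. That proof uses that a differential operator
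preserves supports and has a finite Leibniz expansion, and both
properties fail for $\op (a)$. We avoid them by iterating on amplitudes
instead of test functions. The mechanism of each step, that an
amplitude which vanishes where the phase is stationary can be traded
for one of lower order, is also classical \cite[Section 1.2]{Ho0}, and
so is the formulation of elliptic estimates with two operators (see
e.g. \cite[Appendix E]{DZ}). Our contribution is to combine these
devices in a class of amplitudes, given by \eqref{amplitudes}, in which
they prove all of (*) at once.

\medspace

Section \ref{sec1} contains the notation. In Section \ref{sec2} we
recall the wave-front sets and prove the estimate for cutoffs. The
identity \eqref{introid} and the inclusions (*) are proved in Section
\ref{sec3}. In Section \ref{sec4} we observe that the same proof covers
wave-front sets of sup and inf types. The further results in \cite{PTT},
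on modulation spaces, non-smooth symbols and symbols of type $(\rho
,\delta )$ with $\delta >0$, are not treated here.

\section{Preliminaries}\label{sec1}

In this section we fix the notation, which follows \cite{PTT}. By a
cone we mean an open cone in $\rr d\setminus 0$. If $K\subseteq \rr d$
is compact, then $C_0^\infty (K)$ is the space of smooth functions on
$\rr d$ which vanish outside $K$. A subset of it is \emph{bounded} if,
for each $\alpha$, the derivatives $\partial ^\alpha \psi$ of its
elements have a common bound. The Fourier transform is normalized so
that
\begin{equation}\label{fourier}
\mathscr F(\psi g)(\xi )=(2\pi )^{-d/2}\scal g{\psi \, e^{-i\scal \cdo
\xi }},\qquad g\in \mathscr D'(\rr d),\ \psi \in C_0^\infty (\rr d).
\end{equation}
This is a continuous function of $\xi$ of at most polynomial growth.

The class $\mathscr P(\rr d)$ of polynomially moderate weights consists
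of the positive measurable functions $\omega$ such that
\begin{equation}\label{moderate}
\omega (\xi +\eta )\le C\omega (\xi )\eabs \eta ^m,\qquad \xi ,\eta
\in \rr d,
\end{equation}
for some $C$ and $m\ge 0$. It is closed under products and quotients,
and its elements grow at most polynomially. By Peetre's inequality,
$\eabs \xi ^s$ satisfies \eqref{moderate} with $m=|s|$.

For $\omega \in \mathscr P(\rr {2d})$ we write $\omega (\xi )=\omega
(0,\xi )$. By \eqref{moderate}, the quotient $\omega (x,\xi )/\omega
(\xi )$ lies between two positive constants as long as $x$ stays in a
compact set. The Fourier Lebesgue space $\mathscr FL^q_{(\omega )}$ is
the set of all $f\in \mathscr S'(\rr d)$ for which $\omega (\xi
)\widehat f(\xi )$ belongs to $L^q$.

\subsection{Pseudo-differential operators}

Throughout the paper $\rho >0$. For $\omega _0\in \mathscr P(\rr
{2d})$, the class $S^{(\omega _0)}_{\rho ,0}$ consists of the functions
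$a\in C^\infty (\rr {2d})$ with
\begin{equation}\label{symbols}
|\partial _x^\alpha \partial _\xi ^\beta a(x,\xi )|\le C_{\alpha ,\beta
}\, \omega _0(x,\xi )\eabs \xi ^{-\rho |\beta |}
\end{equation}
for all $\alpha$ and $\beta$. It is denoted by $S^r_{\rho ,0}$ when
$\omega _0=\eabs \xi ^r$. We write $\omega _0\in \mathscr P_{\rho ,0}(\rr
{2d})$ when $\omega _0$ itself belongs to $S^{(\omega _0)}_{\rho ,0}$.

If $F\in C^\infty (\rr {2d})$ vanishes for $x$ outside a compact set
$K$, then we put
$$
TF(\eta )=\int F(x,\eta )e^{i\scal x\eta }\, dx .
$$
An integration by parts gives
\begin{equation}\label{parts}
T(\eta _kF)=\eta _k\, TF=T(i\partial _{x_k}F),\qquad k=1,\dots ,d.
\end{equation}

\begin{lemma}\label{schwartzlemma}
Let $F$ be as above, and assume that $|\partial _x^\alpha \partial
_\eta ^\beta F|\le C_{\alpha ,\beta }\eabs \eta ^{m+\rho |\beta |}$ for
all $\alpha$ and $\beta$. Then $TF\in \mathscr S(\rr d)$, and each
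semi-norm of $TF$ has a bound which depends only on $K$, $m$, $\rho$
and the constants $C_{\alpha ,\beta}$.
\end{lemma}

\begin{proof}
By \eqref{parts},
$$
\eta ^\gamma \partial ^\beta TF=T\big ((i\partial _x)^\gamma (\partial
_\eta +ix)^\beta F\big )=O(\eabs \eta ^{m+\rho |\beta |}),
$$
and the exponent does not depend on $\gamma$.
\end{proof}

For $a\in S^{(\omega _0)}_{\rho ,0}$ and $f\in \mathscr S(\rr d)$ one
sets
$$
\op (a)f(x)=(2\pi )^{-d/2}\int a(x,\eta )\widehat f(\eta )e^{i\scal
x\eta }\, d\eta .
$$
By Fubini's theorem this means that
\begin{equation}\label{opdef}
\scal {\op (a)f}\psi =(2\pi )^{-d/2}\scal {\widehat f}{T(\psi
a)},\qquad \psi =\psi (x)\in C_0^\infty (\rr d).
\end{equation}
Since $T(\psi a)\in \mathscr S$ by Lemma \ref{schwartzlemma}, the
right-hand side is defined and continuous for $f\in \mathscr S'$. Hence
\eqref{opdef} also describes the usual extension of $\op (a)$ to
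$\mathscr S'$. This formula is all that we use about $\op (a)$.

\subsection{Characteristic points}

We take the definition from \cite{PTT}.

\begin{defn}\label{defchar}
Let $\omega _0\in \mathscr P_{\rho ,0}(\rr {2d})$ and $a\in S^{(\omega
_0)}_{\rho ,0}$. A point $(x_0,\xi _0)$ in $\rr d\times (\rr d\setminus
0)$ lies outside $\Char _{(\omega _0)}(a)$ if $ba=c+h$ for some $b\in
S^{(1/\omega _0)}_{\rho ,0}$, $c\in S^0_{\rho ,0}$ and $h\in S^{-\rho
}_{\rho ,0}$, where $c(x,\xi )=1$ for $x$ in a neighbourhood $X$ of
$x_0$ and all sufficiently large $\xi$ in a cone $\Gamma \ni \xi _0$.
\end{defn}

In this situation $|ba|\ge 1/2$ for $x\in X$ and large $\xi \in
\Gamma$. As $|b|\le C/\omega _0$, there are constants $C,R>0$ such that
\begin{equation}\label{lowerbound}
|a(x,\xi )|\ge C^{-1}\omega _0(x,\xi ),\qquad x\in X,\ \xi \in \Gamma
,\ |\xi |\ge R.
\end{equation}
Only this consequence, which serves as the definition in \cite{CJT},
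is needed below. Note that $\Char _{(1)}(1)=\emptyset$.

\section{Wave-front sets of Fourier Lebesgue type and bounded sets of
cutoffs}\label{sec2}

In this section we recall the wave-front sets from \cite{PTT}, and show
that the cutoff in their definition may vary with the frequency.

\begin{defn}\label{defWF}
Let $q\in [1,\infty ]$, $\omega \in \mathscr P(\rr {2d})$ and $g\in
\mathscr D'(\rr d)$. A point $(x_0,\xi _0)$ in $\rr d\times (\rr
d\setminus 0)$ lies outside $\WF _{\mathscr FL^q_{(\omega )}}(g)$ if
there are $\chi \in C_0^\infty (\rr d)$ with $\chi (x_0)\neq 0$ and a
cone $\Gamma \ni \xi _0$ such that
\begin{equation}\label{regular}
\omega (\xi )\mathscr F(\chi g)(\xi )\in L^q(\Gamma ).
\end{equation}
\end{defn}

The next lemma is a variant of \cite[Lemma 8.1.1]{Ho1} and of the
estimate for cutoffs in \cite{PTT}. Bounded sets of cutoffs occur in
\cite[Section 4]{DV}. We need the supremum inside the norm, in the
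manner of the grand maximal function of \cite{FS}.

\begin{lemma}\label{cutofflemma}
Assume that \eqref{regular} holds. Let $K$ be a compact set on which
$\chi$ has no zeros, and let $\Gamma _0$ be a cone with $\overline
{\Gamma _0}\setminus 0\subseteq \Gamma$. If $B\subseteq C_0^\infty (K)$
is bounded, then
$$
\omega (\xi )\sup _{\psi \in B}|\mathscr F(\psi g)(\xi )|\in L^q(\Gamma
_0).
$$
\end{lemma}

\begin{proof}
The supremum is lower semi-continuous, hence measurable. Put $G(\xi
)=\omega (\xi )|\mathscr F(\chi g)(\xi )|$. The functions $\psi /\chi$
with $\psi \in B$, extended by zero, form a bounded set in $C_0^\infty
(K)$, so their Fourier transforms decrease rapidly, uniformly in
$\psi$. Writing $\psi g=(\psi /\chi )\cdot \chi g$ and using
\eqref{moderate}, we get for every $N$
\begin{equation}\label{majorant}
\omega (\xi )\sup _{\psi \in B}|\mathscr F(\psi g)(\xi )|\le C_N\int
\eabs \eta ^{-N}G(\xi -\eta )\, d\eta .
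\end{equation}

Let $\ep >0$ be the distance from the unit vectors in $\overline
{\Gamma _0}$ to the complement of $\Gamma$. If $\xi \in \Gamma _0$, then
$\xi -\eta \in \Gamma$ or $|\eta |\ge \ep |\xi |$. Thus $\Gamma
_0-\eta$ is covered by $\Gamma$ and the closed ball of radius $(1+1/\ep
)|\eta |$ about the origin. Since $G$ belongs to $L^q(\Gamma )$ and
grows at most polynomially, it follows that
$$
\nm {G(\cdo -\eta )}{L^q(\Gamma _0)}\le C\eabs \eta ^{N_0}
$$
for some $N_0$. Now take $N>N_0+d$ in \eqref{majorant} and apply
Minkowski's inequality.
\end{proof}

\section{Wave-front sets and pseudo-differential operators}\label{sec3}

In this section we prove the main theorem of \cite{PTT}.

\begin{thm}\label{mainthm}
Assume that $\rho >0$, $q\in [1,\infty ]$, $\omega \in \mathscr P(\rr
{2d})$ and $\omega _0\in \mathscr P_{\rho ,0}(\rr {2d})$, and put
$\mathcal B=\mathscr FL^q_{(\omega )}$ and $\mathcal C=\mathscr
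FL^q_{(\omega /\omega _0)}$. For all $a\in S^{(\omega _0)}_{\rho ,0}$
and $f\in \mathscr S'(\rr d)$ one has
\begin{equation}\label{mainincl}
\WF _{\mathcal C}(\op (a)f)\subseteq \WF _{\mathcal B}(f)\subseteq \WF
_{\mathcal C}(\op (a)f)\cup \Char _{(\omega _0)}(a).
\end{equation}
\end{thm}

The only further preparation is the precise form of \eqref{introid}. It
involves neither cones, nor $q$, nor $\omega$.

\begin{prop}\label{keyprop}
Let $f\in \mathscr S'(\rr d)$, and let $\omega _j\in \mathscr P(\rr
{2d})$ and $a_j\in S^{(\omega _j)}_{\rho ,0}$ for $j=1,2$. Assume that
$K\subseteq \rr d$ is compact, that $\Omega \subseteq \rr d$, and that
\begin{equation}\label{elliptic}
|a_1(x,\xi )|\ge C^{-1}\omega _1(\xi ),\qquad x\in K,\ \xi \in \Omega .
\end{equation}
Then for every $\fy \in C_0^\infty (K)$ and $N\ge 0$ there is a bounded
family $(\psi _\xi )_{\xi \in \Omega}$ in $C_0^\infty (K)$ such that,
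for $\xi \in \Omega$,
\begin{equation}\label{keyid}
\frac {\mathscr F(\fy \op (a_2)f)(\xi )}{\omega _2(\xi )}
=\frac {\mathscr F(\psi _\xi \op (a_1)f)(\xi )}{\omega _1(\xi )}
+O(\eabs \xi ^{-N}).
\end{equation}
\end{prop}

\begin{proof}
By an \emph{amplitude} we mean a family $F=(F_\xi )_{\xi \in \Omega}$
of smooth functions on $\rr {2d}$ which vanish for $x\notin K$ and
satisfy
\begin{equation}\label{amplitudes}
|\partial _x^\alpha \partial _\eta ^\beta F_\xi (x,\eta )|\le C_{\alpha
,\beta }\eabs \xi ^{-\rho |\beta |}\eabs \eta ^{m+\rho |\beta |}
\end{equation}
for all $\alpha$ and $\beta$. Here $m\ge 0$ and the constants may
depend on $F$, but not on $\xi$. The amplitudes form a vector space, on
which we define
$$
I_\xi (F)=(2\pi )^{-d}\scal {\widehat f}{(TF_\xi )(\cdo -\xi )}.
$$
Since $\widehat f$ is tempered, there is an $M$ such that
$$
|\scal {\widehat f}{\Phi (\cdo -\xi )}|\le C\eabs \xi ^M\sum _{|\beta
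|\le M}\sup _\eta \, \eabs \eta ^M|\partial ^\beta \Phi (\eta )|,\qquad
\Phi \in \mathscr S(\rr d).
$$
The functions $TF_\xi$ are bounded in $\mathscr S$ by Lemma
\ref{schwartzlemma}. Hence
\begin{equation}\label{crude}
I_\xi (F)=O(\eabs \xi ^M),\quad \text{with the same $M$ for all
amplitudes $F$.}
\end{equation}

Put $A_{j,\xi }(x,\eta )=a_j(x,\xi +\eta )/\omega _j(\xi )$. For $x\in
K$ these functions satisfy \eqref{amplitudes}, by \eqref{symbols} and
the inequality
$$
\frac {\omega _j(\xi +\eta )}{\omega _j(\xi )}\eabs {\xi +\eta }^{-\rho
|\beta |}\le C_\beta \eabs \xi ^{-\rho |\beta |}\eabs \eta ^{m+\rho
|\beta |},
$$
which follows from \eqref{moderate}. So if $\psi =(\psi _\xi )$ is
bounded in $C_0^\infty (K)$, then $\psi A_j$ is an amplitude, and
\eqref{fourier} and \eqref{opdef} give
\begin{equation}\label{meaning}
I_\xi (\psi A_j)=\frac {\mathscr F(\psi _\xi \op (a_j)f)(\xi )}{\omega
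_j(\xi )}.
\end{equation}

We now divide an arbitrary amplitude $F$ by $A_1$. Let
$$
\theta _\xi (x)=F_\xi (x,0)/A_{1,\xi }(x,0),
$$
extended by zero outside $K$. By \eqref{elliptic} the denominator has
no zeros near $K$, so $\theta _\xi$ is smooth. On $K$ the modulus of the
denominator is at least $C^{-1}$, and all $x$-derivatives of numerator
and denominator are bounded uniformly in $\xi$. Thus $\theta =(\theta
_\xi )$ is bounded in $C_0^\infty (K)$. The remainder $H=F-\theta A_1$
is an amplitude which vanishes for $\eta =0$, and therefore
$$
H_\xi (x,\eta )=\sum _{k=1}^d\eta _k\int _0^1(\partial _{\eta _k}H_\xi
)(x,t\eta )\, dt .
$$
By \eqref{parts} we get $TH_\xi =\eabs \xi ^{-\rho }\, TF'_\xi$, where
$$
F'_\xi (x,\eta )=i\eabs \xi ^\rho \sum _{k=1}^d\int _0^1(\partial
_{x_k}\partial _{\eta _k}H_\xi )(x,t\eta )\, dt .
$$
If $H$ satisfies \eqref{amplitudes} with exponent $m$, then $F'$ does
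so with exponent $m+\rho$, because the extra $\eta$-derivative supplies
the factor $\eabs \xi ^{-\rho }\eabs {t\eta }^\rho$, and $\eabs {t\eta
}\le \eabs \eta$. Also $F'_\xi$ vanishes for $x\notin K$. So $F'$ is
again an amplitude, and
\begin{equation}\label{step}
I_\xi (F)=I_\xi (\theta A_1)+\eabs \xi ^{-\rho }I_\xi (F').
\end{equation}

Start from $F^{(0)}=\fy A_2$, put $F^{(l+1)}=(F^{(l)})'$, and let
$\theta ^{(l)}$ be the quotient which belongs to $F^{(l)}$. After $n$
applications of \eqref{step} we have
$$
I_\xi (\fy A_2)=I_\xi (\psi A_1)+\eabs \xi ^{-n\rho }I_\xi
(F^{(n)}),\qquad \psi _\xi =\sum _{l=0}^{n-1}\eabs \xi ^{-l\rho }\theta
^{(l)}_\xi ,
$$
and $\psi$ is bounded in $C_0^\infty (K)$. In view of \eqref{crude} and
\eqref{meaning}, this is \eqref{keyid} as soon as $n\rho \ge M+N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
For $j=1,2$, let $\omega _j\in \mathscr P_{\rho ,0}(\rr {2d})$, $a_j\in
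S^{(\omega _j)}_{\rho ,0}$ and $\mathcal C_j=\mathscr FL^q_{(\omega
/\omega _j)}$. We show that
\begin{equation}\label{twosymbols}
\WF _{\mathcal C_2}(\op (a_2)f)\subseteq \WF _{\mathcal C_1}(\op
(a_1)f)\cup \Char _{(\omega _1)}(a_1).
\end{equation}
The inclusions in \eqref{mainincl} are the cases $(a_1,a_2)=(1,a)$ and
$(a_1,a_2)=(a,1)$, where the symbol $1$ is given the weight $1$.

Assume that $(x_0,\xi _0)$ is not in the right-hand side of
\eqref{twosymbols}. Then there are $\chi \in C_0^\infty (\rr d)$ with
$\chi (x_0)\neq 0$ and a cone $\Gamma \ni \xi _0$ such that
$$
(\omega /\omega _1)\, \mathscr F(\chi \op (a_1)f)\in L^q(\Gamma ).
$$
By \eqref{lowerbound} we can choose a closed ball $K$ about $x_0$ on
which $\chi$ has no zeros, a cone $\Gamma _0\ni \xi _0$ with $\overline
{\Gamma _0}\setminus 0\subseteq \Gamma$, and $R>0$, such that
\eqref{elliptic} holds for $\Omega =\sets {\xi \in \Gamma _0}{|\xi |\ge
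R}$. Fix $\fy \in C_0^\infty (K)$ with $\fy (x_0)\neq 0$.

Take $N$ so large that $\omega (\xi )\eabs \xi ^{-N}\in L^q(\rr d)$,
and multiply \eqref{keyid} by $\omega (\xi )$. Both terms on the right
then have majorants in $L^q(\Omega )$, the first by Lemma
\ref{cutofflemma} with the weight $\omega /\omega _1$, and the second by
the choice of $N$. Hence
$$
(\omega /\omega _2)\, \mathscr F(\fy \op (a_2)f)
$$
belongs to $L^q(\Omega )$. Being locally bounded, it belongs to
$L^q(\Gamma _0)$. Thus $(x_0,\xi _0)\notin \WF _{\mathcal C_2}(\op
(a_2)f)$, which proves \eqref{twosymbols}.
\end{proof}

\begin{rem}
The distribution $f$ is never split into a part near $x_0$ and a part
far from $x_0$, and this is why no kernel estimate occurs.
Pseudo-locality is instead a consequence of Proposition \ref{keyprop}.
Indeed, if $f=0$ near $K$, then \eqref{keyid} with $a_1=\omega _1=1$
and $\Omega =\rr d$ shows that $\mathscr F(\fy \op (a_2)f)$ decreases
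rapidly.
\end{rem}

\begin{rem}
The strict inequality $\rho >0$ is used in Proposition \ref{keyprop}
only to find $n$ with $n\rho \ge M+N$. As observed in \cite{PTT}, the
theorem fails for $\rho =0$, since translations have symbols in
$S^0_{0,0}$.
\end{rem}

\section{Wave-front sets of sup and inf types}\label{sec4}

In this section we recover the version of Theorem \ref{mainthm} for
families of spaces, also due to \cite{PTT}. For $j$ in an index set
$J$, let $q_j\in [1,\infty ]$, $\vartheta _j\in \mathscr P(\rr {2d})$
and $\mathcal B_j=\mathscr FL^{q_j}_{(\vartheta _j)}$. The set $\WF
^{\sup}_{(\mathcal B_j)}(g)$ is obtained by replacing \eqref{regular} in
Definition \ref{defWF} with the condition that $\vartheta _j\mathscr
F(\chi g)\in L^{q_j}(\Gamma )$ for every $j\in J$. If this is required
only for some $j\in J$, then one obtains $\WF ^{\inf}_{(\mathcal
B_j)}(g)$.

\begin{thm}\label{supinfthm}
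Let $\rho$, $\omega _0$, $a$ and $f$ be as in Theorem \ref{mainthm},
and put $\mathcal C_j=\mathscr FL^{q_j}_{(\vartheta _j/\omega _0)}$ for
$j\in J$. Then
$$
\WF ^{\sup}_{(\mathcal C_j)}(\op (a)f)\subseteq \WF ^{\sup}_{(\mathcal
B_j)}(f)\subseteq \WF ^{\sup}_{(\mathcal C_j)}(\op (a)f)\cup \Char
_{(\omega _0)}(a),
$$
and the same holds with $\inf$ in place of $\sup$.
\end{thm}

\begin{proof}
In the proof of \eqref{twosymbols}, the pair $(\fy ,\Gamma _0)$ was
obtained from $(\chi ,\Gamma )$ without reference to $q$ or $\omega$.
Hence one and the same pair $(\fy ,\Gamma _0)$ serves for all those
$(q_j,\vartheta _j)$ for which $(\chi ,\Gamma )$ does.
\end{proof}

For $q_j=\infty$ and $\vartheta _j=\eabs \xi ^j$, $j=0,1,\dots$, both
families $(\mathcal B_j)$ and $(\mathcal C_j)$ have the $C^\infty$
wave-front set as their wave-front set of sup type. Theorem
\ref{supinfthm} therefore contains the classical inclusions
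$$
\WF (\op (a)f)\subseteq \WF (f)\subseteq \WF (\op (a)f)\cup \Char
_{(\omega _0)}(a),\qquad a\in S^{(\omega _0)}_{\rho ,0}.
$$

\end{document}
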